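\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\bangle}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Lie}{Lie}
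\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Singularities with torus and reductive group actions]{Log-terminal and log-canonical singularities with torus and reductive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liendo and S\"u\ss\ characterized the log-terminal affine T-varieties by a pair on the base of the polyhedral divisor, provided that the variety is $\QQ$-Gorenstein and quasihomogeneous and that the polyhedral divisor is completely ample. We remove these three hypotheses and treat log-canonical singularities as well. A normal affine T-variety is of klt type (of lc type) if and only if its quotient pair is of Fano type (of Calabi--Yau type).

We then prove the same criterion for actions of arbitrary connected reductive groups. In small complexity it becomes numerical.
\end{abstract}

\maketitle
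\tableofcontents

\section*{Introduction}

Every affine toric variety carries a boundary with which it becomes a klt pair. For actions of smaller tori this fails, and one would like to detect the failure on the orbit space, whose dimension is only the complexity of the action. The purpose of this paper is to do so with no restriction on the action.

By Altmann and Hausen \cite{AH}, an affine T-variety $X=X[\D]$ is given by a proper polyhedral divisor $\D$ on a semiprojective variety $Y$. Liendo and S\"u\ss\ attach to $\D$ an open subset $Y^\circ\subseteq Y$ and a boundary $B=\sum(1-1/\mu_Z)Z$ on it, where $\mu_Z$ is the largest multiplicity of a prime divisor of $X$ over $Z$. For $\QQ$-Gorenstein quasihomogeneous $X$, their Theorem~4.7 in \cite{LS} gives a necessary condition on $(Y^\circ,B)$ for $X$ to be log-terminal. If moreover $\D$ is completely ample, it says that $X$ is log-terminal exactly when $(Y,B)$ is log-Fano. Complete ampleness forces the GIT chamber decomposition to be trivial. The lack of complete characterizations of log-terminal and log-canonical T-varieties is pointed out in \cite[Section~2]{LLM}.

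We call $(Y^\circ,B)$, considered up to codimension two, the \emph{quotient pair} of $X$; see Section~\ref{sec:prelim}. After preparations in Sections~\ref{sec:forms} and~\ref{sec:models}, we prove in Theorem~\ref{thm:torus} that for every proper polyhedral divisor
\begin{align*}
X\text{ is of klt type}&\iff\text{the quotient pair is of Fano type},\\
X\text{ is of lc type}&\iff\text{the quotient pair is of Calabi--Yau type}.
\end{align*}
For $\QQ$-Gorenstein $X$ the conditions on the left mean log-terminal and log-canonical. When $K_X$ is torsion, Theorem~\ref{thm:qgor} also singles out one GIT quotient on which log-terminality can be tested.

In Section~\ref{sec:red} we replace the torus by any connected reductive group and form the quotient pair with respect to a Borel subgroup. Theorem~\ref{thm:red} states that both equivalences remain true. This is not a formal consequence of the torus case: Example~\ref{ex:U} gives a variety which is not of klt type, although its quotient by a maximal unipotent subgroup is an affine space. For non-reductive groups the criterion fails. In Section~\ref{sec:small} we make both criteria numerical in complexity one, and the klt criterion in complexity two when all invariant regular functions are constant.

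The closest earlier result is due to Achinger, Ilten and S\"u\ss\ \cite{AIS}. They show that in positive characteristic a T-variety is $F$-regular or $F$-split if and only if its quotient pair is. Their theorem suggested the shape of ours, and also the idea of passing to weight zero. In characteristic zero we carry out this passage by linear programming, and we do not use reduction modulo $p$. For the Cox ring of a Mori dream space the two equivalences are proved in \cite{GOST,KO}. Klt boundaries are pushed down to the base of a polyhedral divisor in \cite{BGLM}. For reductive groups, the spherical case is known, see \cite{AB}, from where we take the use of general translates of a Borel-stable boundary. In complexity one, log-terminality has been studied for T-varieties in \cite{LS,ABHW}, for horospherical varieties in \cite{Lan}, and for Cox rings of almost homogeneous varieties in \cite{Vez}.

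The ground field $k$ is algebraically closed of characteristic zero, and all varieties are irreducible and normal. For singularities of pairs we follow \cite{KM}.

\section{Preliminaries}\label{sec:prelim}

A variety is of \emph{klt type} (\emph{lc type}) if it is covered by open subsets which carry an effective $\QQ$-divisor making them a klt (lc) pair.

A \emph{valuation} of a function field over $k$ will always be of the form $c\cdot\ord_E$, where $c\in\QQ_{\geq0}$ and $E$ is a prime divisor on some model. The trivial valuation $0$ is allowed. This class is stable under restriction to subfields. A valuation is \emph{centered} on a model if it has a center there.

We use the notation of \cite{AH,LS} for polyhedral divisors. Thus $M$ and $N$ are dual lattices of rank $n$, and $\D=\sum\Delta_Z\cdot Z$ is a proper polyhedral divisor with pointed tail cone $\sigma\subseteq N_\QQ$. It lives on a variety $Y$ which is projective over $Y_0=\spec H^0(Y,\OO_Y)$. With $K=k(Y)$ we have
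\[
X[\D]=\spec A[\D],\qquad A[\D]=\bigoplus_{u\in\sigma^\vee\cap M}H^0(Y,\D(u))\chi^u\subseteq K[M].
\]
Every affine variety with an effective torus action has this form. The $\QQ$-divisors $\D(u)$ are semiample, and they depend linearly on $u$ on each cone of a finite subdivision of $\sigma^\vee$, the normal quasifan. For $u\in\relint\sigma^\vee$ the divisor $\D(u)$ is big. It is then the pullback of an ample $\QQ$-divisor under a birational morphism $Y\to Y_u$, where $Y_u=\proj\bigoplus_{r\geq0}H^0(Y,r\D(u))$ is the GIT quotient.

Let $\nu$ be a valuation of $K$ centered on $Y$. The function $u\mapsto\nu(\D(u))$ is concave and piecewise linear on $\sigma^\vee$. Hence there is a polyhedron $\D_\nu$ with tail cone $\sigma$ such that
\[
\nu(\D(u))=\min_{\xi\in\D_\nu}\bangle{u,\xi}.
\]
For instance, $\D_0=\sigma$ and $\D_{\ord_Z}=\Delta_Z$. For any valuation $\nu$ of $K$ and any $\xi\in N_\QQ$ we get an invariant valuation of $k(X[\D])$ by setting
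\[
[\nu,\xi]\Big(\sum f_u\chi^u\Big)=\min_u\big(\nu(f_u)+\bangle{u,\xi}\big).
\]

\begin{lemma}\label{lem:val}
The invariant valuations centered on $X[\D]$ are the $[\nu,\xi]$ with $\nu$ centered on $Y$ and $\xi\in\D_\nu$.
\end{lemma}

\begin{proof}
An invariant valuation filters $K[M]$ by graded subspaces, so it is of the form $[\nu,\xi]$. It is non-negative on $H^0(Y,\OO_Y)$ if and only if $\nu$ is centered on $Y$. In that case every $f\in H^0(Y,\D(u))$ satisfies $\nu(f)\geq-\nu(\D(u))$. By semiampleness, equality occurs for some $f$ once $u$ is replaced by a multiple. So the valuation is non-negative on $A[\D]$ if and only if $\bangle{u,\xi}\geq\nu(\D(u))$ for all $u\in\sigma^\vee$.
\end{proof}

We define the quotient pair for tori and reductive groups at the same time. Let a connected reductive group $G$ act on an affine variety $X=\spec A$, and let $H=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical $U$. Put
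\[
F=k(X),\qquad K=F^H,\qquad W=\spec A^U,\qquad Y_0=\spec A^G=\spec A^H.
\]
The transcendence degree of $K$ is the \emph{complexity} of the action. Moreover, $W$ is a normal affine variety with function field $F^U$, see \cite{Gro}. A quotient of $T$ acts effectively on it, so $W=X[\D]$ for a proper polyhedral divisor $\D$ on a model $Y$ of $K$. If $G$ is a torus, then $G=H=T$ and $W=X$.

Let $D$ be a prime divisor of $X$ with $\ord_D|_K\neq0$. Then $\ord_D|_K=\mu_D\ord_Z$, where $\mu_D$ is a positive integer and $Z$ is a prime divisor over $Y$. We say that $D$ \emph{lies over} $Z$, and we identify $Z$ with its valuation. The divisors over $Z$ all occur in the divisor of a single function from $K$. So they are $H$-stable and finite in number.

\begin{definition}\label{def:pair}
Let $\cZ$ be the set of all $Z$ obtained in this way, and let $\mu_Z$ be the maximum of $\mu_D$ for $D$ over $Z$. The \emph{quotient pair} of $X$ is
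\[
(\cZ,B),\qquad B=\sum_{Z\in\cZ}\Big(1-\frac1{\mu_Z}\Big)Z.
\]
Consider models $\oY$ of $K$, projective over $Y_0$, on which every $Z\in\cZ$ is a prime divisor, together with $\QQ$-divisors $\Gamma\geq B$ on $\oY$. The quotient pair is
\begin{enumerate}
\item of \emph{Fano type} if some such $(\oY,\Gamma)$ is klt with $-(K_{\oY}+\Gamma)$ ample;
\item of \emph{Calabi--Yau type} if some such $(\oY,\Gamma)$ is lc with $K_{\oY}+\Gamma\sim_\QQ0$.
\end{enumerate}
\end{definition}

For a torus the quotient pair is read off from $\D$ as follows, see \cite[Prop.~3.13, 3.14]{PS} or \cite[Section~1]{LS}. A vertex $\xi$ of $\Delta_Z$ is \emph{extremal} if $\D(u)|_Z$ is big for $u$ in the interior of its normal cone. Let $\mu(\xi)$ be the least positive integer with $\mu(\xi)\xi\in N$. The prime divisors $D$ with $\ord_D|_K\neq0$ correspond to the extremal vertices, via $\ord_D=\mu(\xi)[\ord_Z,\xi]$. So $\cZ$ consists of the $Z\subseteq Y$ for which $\Delta_Z$ has an extremal vertex. These are the prime divisors of $Y^\circ$, and $B$ is the boundary of \cite{LS}.

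\begin{lemma}\label{lem:git}
Let $u\in\relint\sigma^\vee$.
\begin{enumerate}
\item Let $0\neq h\in A^U$ be homogeneous of weight $ru$ with $r>0$, and let $Z$ be a prime divisor of the affine chart $(Y_u)_h$. Then some prime divisor of $X_h$ lies over $Z$. In particular, all prime divisors of $Y_u$ belong to $\cZ$.
\item All but finitely many $Z\in\cZ$ are prime divisors of $Y_u$ and have $\mu_Z=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate ring of the chart is $A_h\cap K$. It is the Krull ring defined by the valuations $\ord_D|_K$ with $D\subseteq X_h$. A defining family of a Krull ring contains the valuation of every height one prime \cite[Thm.~12.3]{Mat}, which gives (1). For (2), the map $X\dashrightarrow Y_u$ is a smooth morphism on a dense open subset, and only finitely many prime divisors miss this subset.
\end{proof}

\section{Forms and discrepancies}\label{sec:forms}

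It is convenient to encode boundaries by differential forms. A \emph{$\QQ$-form} of a function field $F$ is an expression $\omega=f\omega_0$, where $f\in F^*\otimes\QQ$ and $\omega_0$ is a nonzero rational form of top degree, with the obvious identifications. Products $\prod\omega_i^{\lambda_i}$ with $\lambda_i\in\QQ$ and $\sum\lambda_i=1$ are again $\QQ$-forms. We put
\[
a_\omega(c\cdot\ord_E)=c\,(1+\ord_E\omega),\qquad\text{so that}\qquad a_{f\omega}(v)=a_\omega(v)+v(f).
\]
On a model $X$ of $F$ let $\Delta_\omega=-\divi\omega$. These are exactly the $\QQ$-divisors with $K_X+\Delta\sim_\QQ0$, and $a_\omega$ is the log discrepancy function of $(X,\Delta_\omega)$.

We call $\omega$ \emph{effective on $X$} if $\Delta_\omega\geq0$, that is, if $a_\omega(\ord_D)\leq1$ for all prime divisors $D\subseteq X$. We call it \emph{lc over $X$} (\emph{klt over $X$}) if $a_\omega(v)\geq0$ (resp.\ $>0$) for all $v\neq0$ centered on $X$.

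\begin{lemma}\label{lem:bertini}
Let $\omega_1,\dots,\omega_r$ be $\QQ$-forms with $\max_ia_{\omega_i}(v)\geq0$ (resp.\ $>0$) for all $v\neq0$ centered on $X$. Then there is a $\QQ$-form $\omega$ which is lc (klt) over $X$ and satisfies $a_\omega\leq\max_ia_{\omega_i}$ on all valuations.
\end{lemma}

\begin{proof}
Write $\omega_i=g_i^{-1/m}\omega_0$ with $g_i\in F^*$ and $m\geq2$. Let $\omega=g^{-1/m}\omega_0$, where $g$ is a general $k$-linear combination of the $g_i$. The inequality follows from $v(g)\geq\min v(g_i)$.

Choose a resolution of $X$ on which the linear system spanned by the divisors $m\Delta_{\omega_i}$ is the sum of a base point free system and a fixed divisor $m\Phi$ with simple normal crossing support. Here $\Phi$ need not be effective. Its coefficient at $E$ is $1-\max_ia_{\omega_i}(\ord_E)$, which is $\leq1$ (resp.\ $<1$). On the resolution we have $\Delta_\omega=\Phi+\frac1mC$ for a general member $C$ of the free system. By Bertini's theorem this divisor has simple normal crossing support and coefficients $\leq1$ (resp.\ $<1$).
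\end{proof}

\begin{lemma}\label{lem:type}
Let $X$ be an affine variety.
\begin{enumerate}
\item $X$ is of lc (klt) type if and only if some $\QQ$-form is effective on $X$ and lc (klt) over $X$.
\item Let a connected linear algebraic group act on $X$. Suppose that $\omega$ is effective on $X$ and that $a_\omega(v)\geq0$ (resp.\ $>0$) for all invariant $v\neq0$ centered on $X$. Then $X$ is of lc (klt) type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly sufficient. Conversely, cover $X$ by finitely many principal open sets $X_{h_i}$ carrying lc (klt) boundaries of the form $\Delta_{\omega_i}$. After multiplication by a large negative power of $h_i$, the form $\omega_i$ is effective on all of $X$. Now apply Lemma~\ref{lem:bertini}.

(2) For divisible $m$, the power $\omega^{-m}$ is a section of $\OO_X(-mK_X)$. It generates a finite-dimensional representation, which is spanned by finitely many translates $\omega_i^{-m}$. We run the proof of Lemma~\ref{lem:bertini} for the $\omega_i$ with an equivariant resolution. Then $\Phi$ is stable under the group, and by connectedness so is each of its components $E$. The coefficient of $E$ is therefore $1-a_\omega(\ord_E)$, and the proof goes through.
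\end{proof}

Next we compare log discrepancies along a fibration. Let $F_0\subseteq F$ be function fields, let $\partial_1,\dots,\partial_d$ be an $F$-basis of the $F_0$-derivations of $F$, and put $\delta=\partial_1\wedge\dots\wedge\partial_d$. For a top form $\zeta$ of $F_0$ let $\zeta/\delta$ be the top form of $F$ determined by
\begin{equation}\label{eq:contr}
\zeta\wedge\dlog t_1\wedge\dots\wedge\dlog t_d=\det(\partial_it_j/t_j)\cdot\zeta/\delta\qquad(t_1,\dots,t_d\in F^*).
\end{equation}
This notation extends to $\QQ$-forms.

\begin{lemma}\label{lem:fields}
Let $v$ be a valuation of $F$ with $v(\partial_if)\geq v(f)$ for all $i$ and all $f\in F$. Then
\[
a_{\zeta/\delta}(v)\leq a_\zeta(v|_{F_0}).
\]
Equality holds if $v(\det(\partial_it_j/t_j))=0$ for some $t_1,\dots,t_d\in F^*$.
\end{lemma}

\begin{proof}
We may assume $v\neq0$. Let $\Omega$ be the free module of logarithmic $1$-forms over the valuation ring of $v$. It is generated by the forms $\dlog t$ with $t\in F^*$. A top form $\omega$ lies in $\det\Omega$ if and only if $a_\omega(v)\geq0$, and it generates $\det\Omega$ if and only if $a_\omega(v)=0$.

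Choose a transcendence basis $y_1,\dots,y_e$ of $F_0$. If $v|_{F_0}\neq0$, take for $y_1$ a uniformizer and for the others units with algebraically independent residues. The difference of the two sides of the inequality does not depend on $\zeta$. So we may take $\zeta=\bigwedge\dlog y_i$, for which $a_\zeta(v|_{F_0})=0$.

As the characteristic is zero, the forms $\dlog y_i$ can be completed by forms $\dlog t_j$ to a basis of $\Omega$. For these $t_j$, equation \eqref{eq:contr} gives $a_{\zeta/\delta}(v)=-v(\det(\partial_it_j/t_j))\leq0$. If the determinant is a unit for some choice of the $t_j$, then \eqref{eq:contr} also gives $a_{\zeta/\delta}(v)\geq0$.
\end{proof}

The hypothesis on $v$ holds when $v$ is invariant under an algebraic group acting on an affine model and the $\partial_i$ come from its Lie algebra. Indeed, $v$ then filters the coordinate ring by submodules.

On $X[\D]$ let $\theta=\dlog\chi^{e_1}\wedge\dots\wedge\dlog\chi^{e_n}$, where $e_1,\dots,e_n$ is a basis of $M$. Lemma~\ref{lem:fields} with $t_j=\chi^{e_j}$ gives, for every $\QQ$-form $\eta$ of $K$,
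\begin{equation}\label{eq:torus}
a_{\eta\wedge\theta}([\nu,\xi])=a_\eta(\nu).
\end{equation}

\section{Projective models of the quotient pair}\label{sec:models}

In this section we translate Definition~\ref{def:pair} into the language of forms. We call a $\QQ$-form $\eta$ of $K$ \emph{admissible} if
\[
a_\eta(\ord_D|_K)\leq1\qquad\text{for all prime divisors }D\subseteq X.
\]
Equivalently, the coefficient of $\Delta_\eta$ at each $Z\in\cZ$ is at least that of $B$. If the displayed inequality is strict for all $D$ in a set $\cS$, we say that $\eta$ is \emph{strict on $\cS$}. This is automatic for the divisors with $\ord_D|_K=0$.

We need one result from the minimal model program \cite[Thm.~1.8]{Bir}. Let $Y''\to Y'$ be projective and birational, and let $(Y'',\Theta)$ be a $\QQ$-factorial dlt pair. Suppose that $K_{Y''}+\Theta\sim_\QQ E$ over $Y'$, with $E$ effective and exceptional. Then a $(K_{Y''}+\Theta)$-MMP over $Y'$ with scaling of an ample divisor terminates, and it contracts $E$. Since every step is $E$-negative, it contracts no other divisor.

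\begin{proposition}\label{prop:models}\
\begin{enumerate}
\item The quotient pair is of Calabi--Yau type if and only if there is an admissible $\QQ$-form which is lc over $Y$.
\item It is of Fano type if and only if, for every finite set $\cS$ of prime divisors of $X$, there is an admissible $\QQ$-form which is klt over $Y$ and strict on $\cS$. In this case $\oY$ can be chosen so that its prime divisors are exactly the elements of $\cZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
The same valuations are centered on all models projective over $Y_0$. Let $(\oY,\Gamma)$ be as in Definition~\ref{def:pair}. In the Calabi--Yau case $\Gamma=\Delta_\eta$ for some $\eta$, which is as required. In the Fano case choose an effective Cartier divisor $C$ on $\oY$ containing every $Z$ that lies under an element of $\cS$. For small $\varepsilon>0$ the pair $(\oY,\Gamma+\varepsilon C)$ is klt and $-(K_{\oY}+\Gamma+\varepsilon C)$ is ample. Adding a general member of this ample $\QQ$-linear system yields a klt boundary $\Delta_\eta\geq B+\varepsilon C$.

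Conversely, let $\eta$ be admissible and lc over $Y$, and fix $u\in\relint\sigma^\vee$. By Lemma~\ref{lem:git} there is a projective resolution $Y''\to Y_u$ on which all $Z\in\cZ$ appear, and on which $\Delta_\eta$ together with the exceptional divisors has simple normal crossing support. By the same lemma the prime divisors of $Y''$ outside $\cZ$ are exceptional. Define $\Theta$ from $\Delta_\eta$ by replacing the coefficient $c$ of each of these divisors by $\max(0,\frac{1+c}2)$.

Then $(Y'',\Theta)$ is dlt, and $K_{Y''}+\Theta\sim_\QQ\Theta-\Delta_\eta$ is effective and exceptional. Its components are the divisors outside $\cZ$ with $c<1$. Contracting them gives a $\QQ$-factorial model $\varphi:\oY\to Y_u$. Each prime divisor of $\oY$ belongs to $\cZ$ or has coefficient one in $\Delta_\eta$. So $\Gamma=\Delta_\eta$ proves (1).

For (2), choose an ample effective Cartier divisor $C$ on $Y_u$. Let $\cS$ consist of the divisors lying over a component of $C$ or over an element of $\cZ$ which is exceptional over $Y_u$. Take $\eta$ klt and strict on $\cS$, and construct $\oY$ as before. Its prime divisors are now exactly the elements of $\cZ$, and $\Delta_\eta-B\geq\varepsilon\varphi^*C$ for some $\varepsilon>0$. By Kodaira's lemma $\Delta_\eta-B\sim_\QQ C_1+C_2$, with $C_1$ ample and $C_2$ effective. For small rational $t>0$ the boundary
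\[
\Gamma=B+(1-t)(\Delta_\eta-B)+tC_2
\]
is klt, and $-(K_{\oY}+\Gamma)\sim_\QQ tC_1$ is ample.
\end{proof}

\section{Log-terminal and log-canonical T-varieties}\label{sec:torus}

In this section $G=T$ and $X=X[\D]$. The following proposition descends a boundary on $X$, which need not be invariant, to $Y$.

\begin{proposition}\label{prop:descent}
Let $\omega$ be a $\QQ$-form which is lc (klt) over $X$ and effective on some nonempty invariant open subset. Then there is a $\QQ$-form $\eta$ of $K$ which is lc (klt) over $Y$ and satisfies
\[
a_\eta(v|_K)\leq a_\omega(v)
\]
for all invariant valuations $v$ centered on $X$.
\end{proposition}

\begin{proof}
Write $\omega=g^{-1/m}\eta_0\wedge\theta$, with $\eta_0$ a top form of $K$. The ring $K[M]$ arises from $A[\D]$ by inverting all nonzero homogeneous elements, and $\eta_0\wedge\theta$ has neither zeros nor poles on $\spec K[M]$. So the effectivity hypothesis gives $g\in K[M]$. Write $g=\sum_{i=1}^rg_i\chi^{u_i}$ with $g_i\in K^*$, and put $\eta_i=g_i^{-1/m}\eta_0$ and $w_i=-u_i/m$. By \eqref{eq:torus},
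\[
a_\omega([\nu,\xi])=\max_i\big(a_{\eta_i}(\nu)+\bangle{w_i,\xi}\big).
\]
For $\nu$ centered on $Y$ we define
\[
\alpha(\nu)=\min_{\xi\in\D_\nu}a_\omega([\nu,\xi]).
\]
The minimum exists, since the function is piecewise linear in $\xi$ and non-negative by Lemma~\ref{lem:val}. Hence $\alpha(\nu)\geq0$, and in the klt case $\alpha(\nu)>0$ for $\nu\neq0$. We show that $\alpha$ is the maximum of the log discrepancy functions of finitely many $\QQ$-forms.

For $\lambda\in\QQ^r_{\geq0}$ with $\sum\lambda_i=1$, put $\eta_\lambda=\prod\eta_i^{\lambda_i}$ and $w_\lambda=\sum\lambda_iw_i$. Let $\Pi$ be the polytope of those $\lambda$ with $w_\lambda\in\sigma^\vee$. The infimum of $\bangle{w_\lambda,\cdot}$ on $\D_\nu$ is $\nu(\D(w_\lambda))$ for $\lambda\in\Pi$, and it is $-\infty$ otherwise. By the duality theorem of linear programming, $\Pi$ is nonempty and
\[
\alpha(\nu)=\max_{\lambda\in\Pi}\big(a_{\eta_\lambda}(\nu)+\nu(\D(w_\lambda))\big).
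\]
The normal quasifan of $\D$ induces a subdivision of $\Pi$ into rational polytopes, and on each of them the expression in brackets is affine in $\lambda$. So the maximum is attained in the finite set $\Lambda$ of vertices of this subdivision. This set does not depend on $\nu$.

Let $\lambda\in\Lambda$. Since $\D(w_\lambda)$ is semiample, there are finitely many $f_{\lambda j}\in K^*\otimes\QQ$ such that the divisors $\divi f_{\lambda j}+\D(w_\lambda)$ are effective and have no common point. Then $\nu(\D(w_\lambda))=\max_j(-\nu(f_{\lambda j}))$. With $\eta_{\lambda j}=f_{\lambda j}^{-1}\eta_\lambda$ we obtain
\[
\alpha(\nu)=\max_{\lambda\in\Lambda,\,j}a_{\eta_{\lambda j}}(\nu).
\]
Lemma~\ref{lem:bertini} now yields a form $\eta$ which is lc (klt) over $Y$ and has $a_\eta\leq\alpha$. By Lemma~\ref{lem:val} it satisfies the required inequality.
\end{proof}

\begin{theorem}\label{thm:torus}
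Let $\D$ be any proper polyhedral divisor. Then $X[\D]$ is of klt type if and only if its quotient pair is of Fano type. It is of lc type if and only if its quotient pair is of Calabi--Yau type.
\end{theorem}

\begin{proof}
We use the conditions of Proposition~\ref{prop:models}. Suppose that $X$ is of lc (klt) type, and choose $\omega$ as in Lemma~\ref{lem:type}(1). Proposition~\ref{prop:descent} gives a form $\eta$ which is lc (klt) over $Y$, with
\[
a_\eta(\ord_D|_K)\leq a_\omega(\ord_D)\leq1
\]
for all invariant prime divisors $D$. So $\eta$ is admissible. In the klt case, let $\cS$ be a finite set of invariant prime divisors, and let $h\neq0$ be a homogeneous regular function vanishing on them. For small rational $\varepsilon>0$ the form $h^{-\varepsilon}\omega$ is still effective and klt. Starting from this form we obtain an $\eta$ which is strict on $\cS$.

Conversely, let $\eta$ be admissible and lc over $Y$, and put $\omega=\eta\wedge\theta$. The divisor $\Delta_\omega$ is invariant. By \eqref{eq:torus} it is effective, and $a_\omega(v)\geq0$ for all invariant $v$ centered on $X$. Hence $X$ is of lc type by Lemma~\ref{lem:type}(2).

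In the Fano case we first fix a homogeneous regular function $h\neq0$ of weight $u\in\relint\sigma^\vee$. Then we choose $\eta$ admissible, klt, and strict on the components of $\divi h$. For small rational $\varepsilon>0$ the form $h^\varepsilon\omega$ is effective. For $v=[\nu,\xi]\neq0$ centered on $X$ we have
\begin{equation}\label{eq:perturb}
a_{h^\varepsilon\omega}(v)=a_\eta(\nu)+\varepsilon v(h)>0.
\end{equation}
Indeed, both summands are non-negative, and the first is positive if $\nu\neq0$. If $\nu=0$, then $0\neq\xi\in\sigma$ and $v(h)=\bangle{u,\xi}>0$. So $X$ is of klt type.
\end{proof}

\begin{remark}
The forms in the second half of the proof are semi-invariant, so passing to translates in Lemma~\ref{lem:type}(2) does not change their divisors. Thus an affine T-variety with some lc (klt) boundary also has an invariant one.
\end{remark}

Suppose now that $K_X\sim_\QQ0$. For quasihomogeneous $X$ this just means that $X$ is $\QQ$-Gorenstein \cite[Lemma~4.1]{LS}. Choose $\omega$ with $\Delta_\omega=0$. The units of $K[M]$ are homogeneous, so $\omega=\chi^w\eta\wedge\theta$ for some $w\in M_\QQ$ and some $\QQ$-form $\eta$ of $K$.

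\begin{theorem}\label{thm:qgor}
In this situation $X$ is log-terminal if and only if $w\in\relint\sigma^\vee$ and the pair $(Y_w,B_w)$ is klt, where $B_w$ is the part of $B$ supported on prime divisors of $Y_w$. In that case $-(K_{Y_w}+B_w)$ is ample.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:val} and~\ref{lem:type} and by \eqref{eq:torus}, $X$ is log-terminal if and only if $a_\eta(\nu)+\bangle{w,\xi}>0$ for all $(\nu,\xi)\neq0$ with $\nu$ centered on $Y$ and $\xi\in\D_\nu$. For $\nu=0$ this says that $w\in\relint\sigma^\vee$, which we now assume. For $\nu\neq0$ it says that $a_\eta(\nu)+\nu(\D(w))>0$. This number is the log discrepancy of $(Y_w,\Delta_\eta-C)$, where $C$ is the ample $\QQ$-divisor with pullback $\D(w)$. It remains to see that $\Delta_\eta-C=B_w$.

Let $Z$ be a prime divisor of $Y_w$. For $D$ over $Z$ write $\ord_D=\mu_D[\ord_Z,\xi]$. Since $a_\omega(\ord_D)=1$, we have
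\[
1/\mu_D=a_\eta(\ord_Z)+\bangle{w,\xi}\geq a_\eta(\ord_Z)+\ord_ZC.
\]
Choose $h=f\chi^{rw}$ such that $Z$ meets $(Y_w)_h$. By Lemma~\ref{lem:git} some $D$ over $Z$ meets $X_h$. For this $D$ both $\ord_Zf+r\ord_ZC$ and $\ord_Zf+r\bangle{w,\xi}$ vanish, so equality holds above. Thus the right-hand side equals $1/\mu_Z$, as required.
\end{proof}

If $\D$ is completely ample, then $Y_u=Y$ for all $u\in\relint\sigma^\vee$, and Theorems~\ref{thm:torus} and~\ref{thm:qgor} give back \cite[Thm.~4.7(2)]{LS}. In general one has to leave the model $Y$.

\begin{example}
The affine cone over the Grassmannian of planes in $k^n$ is Gorenstein and log-terminal. It is given by a polyhedral divisor on $Y=\overline M_{0,n}$, see \cite{AHe}. For large $n$ this is not a Mori dream space \cite{CT}, so by \cite{BCHM} no boundary makes $Y$ a klt log-Fano pair.
\end{example}

\section{Actions of reductive groups}\label{sec:red}

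Now let $G$ be any connected reductive group acting on $X=\spec A$, and let $W=\spec A^U=X[\D]$. We begin by recalling the local structure theorem of Brion, Luna and Vust, in the form given to it by Knop \cite[Section~2]{Kno}.

Fix a homogeneous element $0\neq f\in A^U$ of weight $\lambda\in\relint\sigma^\vee$. The stabilizer of the line $kf$ is a parabolic subgroup $P=P_uL$, with unipotent radical $P_u$ and Levi subgroup $L\supseteq T$. Put $L'=[L,L]$ and $P'=P_uL'$. The map
\[
\psi_f:X_f\to(\Lie G)^*,\qquad\psi_f(x)(\partial)=(\partial f)(x)/f(x),
\]
is $P$-equivariant. It takes values in the affine space $\lambda+(\Lie P)^\perp$, on which $P_u$ acts simply transitively. Hence $X_f\cong P_u\times\psi_f^{-1}(\lambda)$. Since $\lambda$ is interior, all weights of $A^U$ are orthogonal to the coroots of $L$. Therefore $L'$ acts trivially on $\psi_f^{-1}(\lambda)$, and we get $P'$-equivariantly
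\begin{equation}\label{eq:lst}
X_f\cong P'/L'\times W_f,\qquad P'/L'\cong P_u.
\end{equation}
In particular $A^U=A^{P'}$ and $K=F^P$. Let $\partial_1,\dots,\partial_d$ be a basis of $\Lie P_u$, and let $\delta$ be its wedge product. By \eqref{eq:lst}, every $\QQ$-form $\zeta$ of $F^U$ gives a $\QQ$-form $\zeta/\delta$ of $F$.

\begin{lemma}\label{lem:lst}
For every $H$-invariant valuation $v$ of $F$ we have $a_{\zeta/\delta}(v)\leq a_\zeta(v|_{F^U})$. Equality holds if $v$ is $G$-invariant, and also if $v=\ord_D$ for a prime divisor $D\subseteq X$ with $\ord_D|_K\neq0$.
\end{lemma}

\begin{proof}
The inequality is Lemma~\ref{lem:fields}. In both of the stated cases there is a $P$-semi-invariant $f'\in F^*$, whose weight is a positive multiple of $\lambda$, such that $v(\partial f')\geq v(f')$ for all $\partial\in\Lie G$. In the first case take $f'=f$. In the second case take $f'=f^rh$, with $r>0$ and $h\in K^*$ chosen so that $\ord_Df'=0$. This works because the $\partial$ are regular vector fields on $X$.

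The rational map $\psi_{f'}$ is again $P_u$-equivariant, with values in an affine space on which $P_u$ acts simply transitively. Let $t_1,\dots,t_d\in F$ be the pullbacks of affine coordinates. Then $v(t_j)\geq0$, and after adding constants we may assume $v(t_j)=0$. The function $\det(\partial_it_j)$ is the pullback of a nowhere vanishing function on the affine space, so it is a nonzero constant. Thus Lemma~\ref{lem:fields} gives equality.
\end{proof}

The next proposition descends a boundary from $X$ to $W$. It uses the classical transfer principle, which presents $W$ as a quotient by $G$.

\begin{proposition}\label{prop:U}
If $X$ is of lc (klt) type, then there is a $\QQ$-form $\zeta$ of $F^U$ which is lc (klt) over $W$ and for which $\zeta/\delta$ is effective on $X$.
\end{proposition}

\begin{proof}
If $W$ is a point, then so is $X$, and there is nothing to prove. So let $\dim W>0$.

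\emph{Step 1: an auxiliary variety.} The homogeneous space $G/P'$ is an open subset of the affine variety $C_P=\spec k[G/P']$, with complement of codimension at least two \cite{Gro}. For the right action of the torus $P/P'$, the quotient pair of $C_P$ is the Fano variety $G/P$ with zero boundary. So $C_P$ is of klt type by Theorem~\ref{thm:torus}. As $P'$ has no nontrivial characters, $G/P'$ carries an invariant volume form. This form trivializes the canonical class of $C_P$, and hence is klt over $C_P$. Its product with a form as in Lemma~\ref{lem:type}(1) is a $\QQ$-form $\omega'$ which is effective on, and lc (klt) over,
\[
X'=X\times C_P=\spec A'.
\]

For the diagonal action we have $A'^G=A^{P'}=k[W]$. By \eqref{eq:lst}, the preimage of $W_f$ in $X'$ contains the open subset
\[
G\times^{P'}X_f\cong G/L'\times W_f.
\]
This subset is affine and its complement in the preimage has codimension at least two, so it is the whole preimage. Let $\vol$ be an invariant volume form on $G/L'$. For a $\QQ$-form $\zeta$ of $F^U$, the form $\zeta\wedge\vol$ on $X'$ is $G$-invariant. Dividing it by the volume form of $G/P'$ and restricting to the fiber $X$ over the base point gives $\zeta/\delta$, up to a constant. Hence $\zeta\wedge\vol$ is effective on $X'$ if and only if $\zeta/\delta$ is effective on $X$.

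\emph{Step 2: an inequality.} We claim that every $G$-invariant valuation $v$ of $k(X')$ satisfies
\begin{equation}\label{eq:vol}
a_{\zeta\wedge\vol}(v)\leq a_\zeta(v|_{F^U}).
\end{equation}
The trace form of a faithful representation of $G$ is nondegenerate on $\Lie G$ and on $\Lie L'$. Choose an orthonormal basis of $\Lie G$, and let $\delta_J$ run through the wedge products of $\dim G/L'$ of its elements. The function $\sum_J\vol(\delta_J)^2$ on $G/L'$ is the squared length of an equivariant map to an exterior power of $(\Lie G)^*$, so it is constant. It is nonzero at the base point, because the trace form is nondegenerate on $(\Lie L')^\perp$. Therefore $v(\vol(\delta_J))\leq0$ for some $J$. As $\zeta\wedge\vol=\vol(\delta_J)\cdot\zeta/\delta_J$, the claim follows from Lemma~\ref{lem:fields}.

\emph{Step 3: invariant forms.} Fix a top form $\zeta_0$ of $F^U$ and write $\omega'=g^{-1/m}\zeta_0\wedge\vol$. The divisor $D_0=m\Delta_{\zeta_0\wedge\vol}$ on $X'$ is $G$-stable, and none of its components dominates $W$. Effectivity of $\omega'$ means that
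\[
g\in H^0(X',D_0)\subseteq F^U\otimes k[G/L'].
\]
Let $V$ be the finite-dimensional $G$-module generated by $g$. By Hilbert's theorem, the invariants of $\bigoplus_{j\geq0}A'V^j$ form a finitely generated $k[W]$-algebra. Choose nonzero generators $f_i\in(A'V^{d_i})^G\subseteq F^U$ with $d_i>0$, and put
\[
\zeta_i=f_i^{-1/(md_i)}\zeta_0.
\]
Since $f_i\in H^0(X',d_iD_0)$, the form $\zeta_i\wedge\vol$ is effective on $X'$. So $\zeta_i/\delta$ is effective on $X$.

\emph{Step 4: their discrepancies.} Let $\nu=\ord_E$ be a valuation of $F^U$ centered on $W$. We show that $a_{\zeta_i}(\nu)\geq0$ (resp.\ $>0$) for some $i$. Suppose that there is no such $i$. Let $O$ be the valuation ring of $\nu$ and $z$ a uniformizer. Put $a=a_{\zeta_0}(\nu)\in\ZZ$ and $V'=z^{-ma}V$. Our assumption says that every $z^{-mad_i}f_i$ lies in $zO$ (resp.\ in $O$). Since $k[W]\subseteq O$, it follows that
\[
(A'V'^j)^G\subseteq zO\quad(\text{resp. }\subseteq O)\qquad\text{for all }j>0.
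\]
Let $S\subseteq F^U\otimes k[G/L']$ be the $O$-algebra generated by $A'$ and $V'$. Consider the $G$-stable ideal $I=zS+V'S$ (resp.\ $I=zS$). The Reynolds operator $F^U\otimes k[G/L']\to F^U$ is $F^U$-linear and maps each $G$-stable subspace onto its invariants. So it maps $I$ into $zO$, and hence $I\neq S$.

The ring $S$ is essentially of finite type over $k$ and has fraction field $k(X')$. Let $v$ be the valuation of a prime divisor lying over $I$ on the normalized blow-up of $I$. There are finitely many such divisors and $G$ is connected, so $v$ is $G$-invariant. It is non-negative on $S$ and positive on $I$. Thus it is centered on $X'$ and restricts to $v(z)\nu$ on $F^U$. By \eqref{eq:vol},
\[
a_{\omega'}(v)\leq a\,v(z)-\tfrac1mv(g)=-\tfrac1mv(z^{-ma}g).
\]
As $z^{-ma}g\in V'$, the right-hand side is $<0$ (resp.\ $\leq0$). This contradicts the choice of $\omega'$.

Finally, Lemma~\ref{lem:bertini} gives a form $\zeta$ which is lc (klt) over $W$ and has $a_\zeta\leq\max_ia_{\zeta_i}$. The difference $a_{\zeta/\delta}(v)-a_\zeta(v|_{F^U})$ does not depend on the form. Hence $a_{\zeta/\delta}\leq\max_ia_{\zeta_i/\delta}$, and $\zeta/\delta$ is effective on $X$.
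\end{proof}

\begin{theorem}\label{thm:red}
Let a connected reductive group act on a normal affine variety $X$. Then $X$ is of klt type if and only if its quotient pair is of Fano type. It is of lc type if and only if its quotient pair is of Calabi--Yau type.
\end{theorem}

\begin{proof}
Again we use Proposition~\ref{prop:models}. Suppose that $X$ is of lc (klt) type, and let $\zeta$ be as in Proposition~\ref{prop:U}. By \eqref{eq:lst} it is effective on $W_f$. So Proposition~\ref{prop:descent}, applied to $W$, gives a form $\eta$ which is lc (klt) over $Y$. Let $D\subseteq X$ be a prime divisor with $\ord_D|_K\neq0$. The restriction of $\ord_D$ to $F^U$ is $T$-invariant and centered on $W$. Using Lemma~\ref{lem:lst} we get
\[
a_\eta(\ord_D|_K)\leq a_\zeta(\ord_D|_{F^U})=a_{\zeta/\delta}(\ord_D)\leq1.
\]
So $\eta$ is admissible. In the klt case, the ideal of a finite set $\cS$ of $H$-stable prime divisors contains an $H$-eigenvector $h$. Replacing $\zeta$ by $h^{-\varepsilon}\zeta$ makes $\eta$ strict on $\cS$.

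Conversely, let $\eta$ be admissible and lc over $Y$, and put $\omega=(\eta\wedge\theta)/\delta$. This form is $H$-semi-invariant, so $\Delta_\omega$ is $H$-stable. By Lemma~\ref{lem:lst} and \eqref{eq:torus}, we have $a_\omega(v)\leq a_\eta(v|_K)$ for all $H$-invariant $v$, with equality if $v$ is $G$-invariant. Hence $\omega$ is effective on $X$, and Lemma~\ref{lem:type}(2) for the group $G$ shows that $X$ is of lc type.

In the Fano case choose $\eta$ admissible, klt, and strict on the components of $\divi f$. Then $f^\varepsilon\omega$ is effective for small $\varepsilon>0$. Let $v\neq0$ be $G$-invariant and centered on $X$. The ideal of its center contains an $H$-eigenvector, so $v|_{F^U}\neq0$. As in \eqref{eq:perturb}, we get $a_{f^\varepsilon\omega}(v)=a_\eta(v|_K)+\varepsilon v(f)>0$. By Lemma~\ref{lem:type}(2), $X$ is of klt type.
\end{proof}

Definition~\ref{def:pair} also makes sense for a projective $G$-variety, with $Y_0$ a point.

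\begin{corollary}
A normal projective variety $X$ with an action of a connected reductive group $G$ is of Fano (Calabi--Yau) type if and only if its quotient pair is.
\end{corollary}

\begin{proof}
Let $\widehat X$ be the spectrum of the section ring of a linearized ample line bundle. For the action of $G\times k^*$ it has the same quotient pair as $X$. For the action of $k^*$ alone, its quotient pair consists of the prime divisors of $X$ with $B=0$. This pair is of Fano (Calabi--Yau) type if and only if $X$ is. Indeed, one direction is the definition. For the other, take the boundary $\Delta_\eta$ of Proposition~\ref{prop:models} on $X$. In the Fano case choose it to contain an ample effective divisor, and subtract a small multiple of that divisor. Now apply Theorem~\ref{thm:red} to both actions on $\widehat X$.
\end{proof}

A $G$-variety $X$ has rational singularities if and only if $W$ has, see \cite{Gro}. The next example shows that this transfer fails for klt type. So the $H$-stable divisors which are contracted by $X\to W$ cannot be left out of the quotient pair.

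\begin{example}\label{ex:U}
On $R=k[x,s,t,u,v]$ consider the derivation $\partial=x^3\partial_s+s\partial_t+t\partial_u+x^2\partial_v$. By Daigle and Freudenburg \cite{DF} its kernel is not finitely generated. Give the variables the degrees $1,5,7,9,4$, so that $\partial$ has degree $-2$. This defines an action of a Borel subgroup $H$ of $G=\mathrm{SL}_2$ on $\A^5=\spec R$, in which $R_d$ has weight $-d$. Let $\widetilde X=G\times^H\A^5$ and $A=H^0(\widetilde X,\OO)$.

By Frobenius reciprocity, restriction to the fiber $\A^5$ identifies the space of lowest weight vectors of weight $-d$ in $A$ with $\{h\in R_d:\partial^{d+1}h=0\}=R_d$. Hence $A^U\cong R$. So $A$ is finitely generated, and $X=\spec A$ is a normal variety with $W\cong\A^5$.

Since $A\to R$ is surjective, $\widetilde X$ is closed in $\PP^1\times X$. So $\widetilde X\to X$ is proper, and its fibers, being connected, are points or copies of $\PP^1$. The latter occur over a closed $G$-stable subset of $X$ contained in $\A^5$. Its coordinate ring is a $G$-module without positive weights, so this subset is the origin. Thus $\widetilde X\to X$ is a small birational morphism.

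The $G$-invariants of $\bigoplus_{j\in\ZZ}H^0(\widetilde X,\OO_{\PP^1}(j))=(k[G]\otimes R)^U$ form the ring $\ker\partial$, so this algebra is not finitely generated. On an affine variety of klt type, the section ring of every Weil divisor is finitely generated by \cite{BCHM}, see \cite[Lemma~2.5]{Zhu}. Therefore $X$ is not of klt type.
\end{example}

\begin{remark}
Reductivity is needed in Theorem~\ref{thm:red}. The normal hypersurface $x^4v=y^5+z^5$ in $\A^4$ has multiplicity five, so it is not log-canonical. The additive group acts on it by $x^4\partial_z+5z^4\partial_v$, and the corresponding quotient pair is $\spec k[x,y]$ with zero boundary.
\end{remark}

\section{Complexity one and two}\label{sec:small}

Let $X$ be an affine variety with an action of a connected reductive group $G$. In complexity one, $Y$ is a smooth curve and $\cZ$ is the set of all its points. The following corollary extends \cite[Cor.~5.8]{LS}.

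\begin{corollary}
Suppose that the complexity is one. If $Y$ is affine, then $X$ is of klt type. If $Y$ is projective, then
\begin{enumerate}
\item $X$ is of klt type if and only if $Y=\PP^1$ and $\sum_z(1-1/\mu_z)<2$;
\item $X$ is of lc type if and only if either $Y=\PP^1$ and $\sum_z(1-1/\mu_z)\leq2$, or $Y$ is elliptic and all $\mu_z$ equal $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:red}. Necessarily $\oY=Y$, and $(Y,B)$ is klt. On an affine curve every divisor is ample. On a projective curve the pair is of Fano type if and only if $\deg(K_Y+B)<0$, and of Calabi--Yau type if and only if $\deg(K_Y+B)\leq0$.
\end{proof}

Now suppose that the complexity is two and that $A^G=k$. After blowing up, we may assume that $Y$ is a smooth projective surface on which all $Z\in\cZ$ appear. By Lemma~\ref{lem:git}, the remaining prime divisors $E_1,\dots,E_s$ of $Y$ are contracted by $Y\to Y_u$. So their intersection matrix is negative definite, and there is a unique $\QQ$-divisor
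\[
B^\sharp=B+\sum e_iE_i\qquad\text{with}\qquad(K_Y+B^\sharp)\cdot E_i=0\ \text{ for all }i.
\]
The $e_i$ may be negative.

\begin{corollary}
In this situation $X$ is of klt type if and only if $J=-(K_Y+B^\sharp)$ is big and all log discrepancies of $(Y,B^\sharp+J_-)$ are positive. Here $J=J_++J_-$ is the Zariski decomposition, with nef part $J_+$.
\end{corollary}

\begin{proof}
By negative definiteness, a $\QQ$-divisor is effective as soon as it is effective away from the $E_i$ and has non-positive degree on each $E_i$. Let $C$ be an ample effective divisor, and let $C^\sharp=C+\sum c_iE_i$ be orthogonal to all $E_i$. Then $C^\sharp\geq C$.

If $X$ is of klt type, Theorem~\ref{thm:red} and Proposition~\ref{prop:models} give a klt form $\eta$ with $\Delta_\eta\geq B+\varepsilon C$ along $\cZ$. Hence $\Delta_\eta-B^\sharp\geq\varepsilon C^\sharp$. As $\Delta_\eta-B^\sharp\sim_\QQ J$, the divisor $J$ is big and $\Delta_\eta\geq B^\sharp+J_-$. So the log discrepancies are positive.

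Conversely, suppose that the condition holds, and let $C$ be any effective divisor. As $J_+$ is nef and big, we can write $J_+\sim_\QQ\varepsilon C+C_1+C_2$ with $\varepsilon>0$, $C_1$ ample and $C_2$ effective. For small $t>0$, add to $B^\sharp+J_-+t(\varepsilon C+C_2)$ a general member of the ample $\QQ$-linear system of $(1-t)J_++tC_1$. The result is a divisor $\Delta_\eta$, where $\eta$ is klt over $Y$ and $\Delta_\eta\geq B+t\varepsilon C$ along $\cZ$. By Proposition~\ref{prop:models} and Theorem~\ref{thm:red}, $X$ is of klt type.
\end{proof}

\end{document}
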